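\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\1}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Pt}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\renewcommand{\Vec}{\mathrm{Vec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
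\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Tambara-Yamagami Categories over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fusion categories of Tambara-Yamagami type were classified by Tambara and Yamagami when all simple objects are split, and by Plavnik, Sanford, and Sconce over the real numbers.

We classify them over an arbitrary field, with no restriction on the endomorphism algebras of the simple objects. They correspond to division algebras equipped with an anti-automorphism and a twisted group action. We solve the resulting equations in two families of cases, which contain the three real families and give the complete list over every finite field.
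\end{abstract}

\maketitle

\section{Introduction}

In \cite{TY}, Tambara and Yamagami classified the fusion categories whose simple objects are a group $A$ of invertibles and one more object $m$, with $m\otimes m\cong\bigoplus_{a\in A}a$. Such a category is given by a nondegenerate symmetric bicharacter on $A$ and a square root of $1/|A|$. They required every simple object to be \emph{split}, meaning that its only endomorphisms are scalars. Over algebraically closed fields, their theorem later became an application of the extension theory of Etingof, Nikshych, and Ostrik \cite{ENO}.

Plavnik, Sanford, and Sconce \cite{PSS} removed the splitting hypothesis over $\mathbb R$. There Frobenius' theorem leaves three new cases, and they solved the pentagon equations in each one. Braidings on these categories were then classified in \cite{GJS}. Fusion categories over general fields are studied in \cite{San}, and their Galois forms in \cite{EG,Gal}. To our knowledge, the non-split classification has not been carried out over other fields.

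Over a general field there is no finite list of cases. The algebra $\End(m)$ can have arbitrarily large index, and its center can contain two different copies of $\End(\1)$. This article gives one classification that holds over every field $K$, including imperfect fields and fields of characteristic two.

A \emph{Tambara-Yamagami category} over $K$ is a fusion category whose simple objects are a group $G$ of invertible objects and one further object $m$, such that $m$ is not a summand of $m\otimes m$. The classifying data are as follows, where $\Ad(d)$ denotes $x\mapsto dxd^{-1}$.

\begin{definition}\label{Def:Datum}
Let $D$ be a finite dimensional division algebra over $K$ with center $L$, and let $G$ be a finite group. Suppose we are given $K$-linear automorphisms $\phi_g$ of $D$, a $K$-linear anti-automorphism $\sigma$ of $D$, and elements $\tau,u_{g,h},\chi_{g,h}\in D^\times$, for $g,h\in G$. Put
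\begin{gather*}
\phi'_g=\sigma\phi_g\sigma^{-1},\qquad c_g=\tau\,\phi_g(\tau)^{-1},\\
A=\{g\in G:\phi_g|_L=\id\},\qquad E=\{l\in L:\phi'_g(l)=l\text{ for all }g\}.
\end{gather*}
This is a \emph{Tambara-Yamagami datum} if $\phi_a=\id$ for $a\in A$, $u_{1,g}=u_{g,1}=1$,
\begin{gather}
\phi_g\phi_h=\Ad(u_{g,h})\phi_{gh},\qquad \phi_g\phi'_h=\Ad(\chi_{g,h})\phi'_h\phi_g,\qquad \sigma^2=\Ad(\tau),\label{T1}\\
\phi_g(\chi_{h,k})\,\chi_{g,k}\,\phi'_k(u_{g,h})=u_{g,h}\,\chi_{gh,k},\label{T2}\\
\sigma(\chi_{g,h})\,\phi'_g(c_h)=c_h\,\chi_{h,g},\label{T3}\\
|A|\,\sigma(\tau)\,\tau=1,\label{T4}
\end{gather}
and the restriction $\chi|_{A\times A}$, which these equations make into an $L^\times$-valued bicharacter, is nondegenerate.
\end{definition}

Changes of basis act on such data by explicit formulas, which we call \emph{rescalings} (Definition \ref{Def:Rescale}).

\begin{reptheorem}{Thm:Main}
Over any field $K$, a Tambara-Yamagami datum gives rise to a Tambara-Yamagami category with group of invertibles $G$, with $\End(\1)\cong E$, and with $\End(m)\cong D$. Every Tambara-Yamagami category over $K$ is equivalent to one of these. Two data give equivalent categories if and only if one is isomorphic to a rescaling of the other.
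\end{reptheorem}

\begin{remark}
Over $\mathbb R$ the group $G$ is abelian or generalized dihedral. Over $\mathbb Q$ every finite group occurs (Example \ref{Eg:AllGroups}). When $\End(\1)=K$, the extension $L/K$ is abelian and $2[D]=0$ in $\Br(L)$ (Corollary \ref{Cor:Structure}).
\end{remark}

We solve the equations completely in two situations. The first contains the quaternionic and complex Galois families of \cite{PSS}. If $s$ is an automorphism of $L$ with $s^2=\id$, we call a bicharacter \emph{$s$-hermitian} when $\chi(b,a)=s(\chi(a,b))$.

\begin{reptheorem}{Thm:Central}
The Tambara-Yamagami categories in which $\End(\1)$ is the whole center $L$ of $D=\End(m)$ are classified by $L$, $[D]$, a $K$-automorphism $s$ of $L$ with $s^2=\id$, and a nondegenerate $s$-hermitian bicharacter on $A=G$, subject to the following.
\begin{enumerate}[label=(\roman*)]
\item If $s=\id$, then $2[D]=0$, and one also chooses $\tau\in L$ with $\tau^2=1/|A|$.
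\item If $s\neq\id$, then $\cores_{L/L^s}[D]$ is the class of the quaternion algebra $(L/L^s,|A|)$, and there is no further choice.
\end{enumerate}
\end{reptheorem}

The second contains the real-complex family. Here the datum reduces to a bicharacter, one group element, and two scalars.

\begin{reptheorem}{Thm:Cyclic}
Let $L/K$ be a finite abelian extension, and let $E$ be an intermediate field with $\Gal(L/E)=\langle F\rangle$ of order $n\geq2$ and norm $N$. The Tambara-Yamagami categories with $\End(\1)\cong E$ and $\End(m)\cong L$ are given by $\sigma\in\Gal(L/K)$ with $\sigma^2=\id$, a nondegenerate $\sigma$-hermitian bicharacter $\chi$ on a finite abelian group $A$, and elements $z\in A$ and $x,\tau\in L^\times$ such that
\[\chi(A,z)\subseteq N(L^\times),\quad N(x)^n=\chi(z,z),\quad \sigma(x)/x=\tau^{(F-1)^2},\quad |A|\,\sigma(\tau)\tau=1.\]
\end{reptheorem}

The equivalence criteria are given with the full statements. Together these two theorems list all Tambara-Yamagami categories over every finite field. In the remaining cases we do not enumerate the solutions. We do show that those with given invariants, if there are any, form a torsor over an abelian group that depends only on the automorphisms induced on $L$ (Proposition \ref{Prop:Torsor}).

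The closest earlier work besides \cite{PSS} is that of Liptrap \cite{Lip}, who classified the \emph{split} $\Z/2\Z$-extensions of pointed categories; see also \cite{VV}. His ``\"uberderivations'' take values in the algebra of functions on the set of odd simple objects, and Equations \eqref{T2}--\eqref{T4} are a division algebra version of his equations. The categories covered by both his theorem and ours are the split ones of \cite{TY}. Our proof does not go through the sixteen pentagon equations. Instead we view a $\Z/2\Z$-graded category as a Morita context with an involution, an idea related to \cite{ENO} and used for planar algebras by Liu, Morrison, and Penneys \cite{LMP}. The pentagon for four copies of $m$ is then replaced by a computation with reduced traces.

Section \ref{Sec:Prelim} fixes conventions, and Section \ref{Sec:Morita} treats Morita contexts and the trace computation. In Section \ref{Sec:SelfDual} we reduce the problem to self-dual bimodule categories, and in Section \ref{Sec:General} we prove the general classification. Sections \ref{Sec:Central} and \ref{Sec:Cyclic} contain the two explicit cases.

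\section{Preliminaries}\label{Sec:Prelim}

Fix a field $K$. All categories, functors, and algebra maps are $K$-linear, and tensor products are $K$-bilinear. As in \cite{PSS}, a \emph{fusion category} is a finite semisimple rigid monoidal category with simple unit. We follow \cite{EGNO} for module categories, equivariantization, and duals, so that $\coev_x:\1\to x\otimes x^*$ and $\ev_x:x^*\otimes x\to\1$.

We suppress associators and the canonical isomorphisms $(x\otimes y)^*\cong y^*\otimes x^*$ and $F(x^*)\cong F(x)^*$, for $F$ monoidal. A monoidal natural isomorphism $\nu$ then satisfies $\nu_{x^*}=(\nu_x^*)^{-1}$. An endomorphism $e$ of $\1$ gives central elements $\lambda_x(e)=e\otimes\id_x$ and $\rho_x(e)=\id_x\otimes e$ of $\End(x)$.

\subsection{Pointed Categories}
Let $\Pt$ be a pointed fusion category with group of simple objects $G$. Then $E=\End(\1)$ is a field, each $\lambda_g:E\to\End(g)$ is an isomorphism, and $G$ acts on $E$ by $\lambda_g^{-1}\rho_g$. After choosing isomorphisms $g\otimes h\cong gh$, the associator becomes a normalized cocycle $\omega\in Z^3(G,E^\times)$. Conversely, every action and cocycle define a pointed category $\Vec_E^\omega(G)$. A monoidal equivalence between two of these is given by compatible isomorphisms of the fields and the groups, together with a normalized 2-cochain relating the cocycles.

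\subsection{Categories with One Simple Object}\label{Sub:Coordinates}
Let $\M$ be a finite semisimple category with one simple object $m$. Put $D=\End(m)$, and let $L$ be its center. We may take the morphisms of $\M$ to be matrices over $D$. Up to isomorphism, every covariant (respectively contravariant) autoequivalence of $\M$ is then induced by an automorphism (respectively anti-automorphism) of $D$.

A natural isomorphism $d:\alpha\Rightarrow\beta$ is an element $d\in D^\times$ with $\beta=\Ad(d)\alpha$, and composition is multiplication. Precomposing both functors with a third one does not change $d$. Postcomposing with an automorphism $\gamma$ changes $d$ to $\gamma(d)$. Postcomposing with an anti-automorphism $\sigma$ changes it to
\[\bar d:=\sigma(d)^{-1},\]
where the inverse restores the direction of the arrow. The map $d\mapsto\bar d$ is multiplicative.

In these terms, a left $\Vec^\omega_E(G)$-module structure on $\M$ consists of an embedding $E\subseteq L$, automorphisms $\phi_g$ extending the action on $E$, and normalized isomorphisms $u_{g,h}:\phi_{gh}\Rightarrow\phi_g\phi_h$ with
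\begin{equation}\label{Eq:Teich}
\phi_g(u_{h,k})\,u_{g,hk}=\omega(g,h,k)\,u_{g,h}\,u_{gh,k}.
\end{equation}
For any $\phi$ and $u$ satisfying the first equation in \eqref{T1}, this formula defines a cocycle $\omega\in Z^3(G,L^\times)$, the Teichm\"uller cocycle \cite{EM}. It is unchanged when $\phi_g$ and $u_{g,h}$ are replaced by $\Ad(v_g)\phi_g$ and $v_g\phi_g(v_h)u_{g,h}v_{gh}^{-1}$.

\section{Morita Contexts over Arbitrary Fields}\label{Sec:Morita}

\subsection{Reconstruction from a Corner}
The results of this subsection are familiar over algebraically closed fields \cite{Mug,EGNO}. We include proofs because we make no separability assumption.

\begin{definition}
A \emph{Morita context} is a finite semisimple rigid monoidal category $\B$ with a decomposition $\1=\1_1\oplus\1_2$ into simple objects, such that the four blocks $\B_{ij}=\1_i\otimes\B\otimes\1_j$ are nonzero. Its \emph{corner} is the triple $(\B_{11},\B_{12},\B_{22})$, which consists of two fusion categories and a bimodule category. Equivalences of contexts are monoidal and preserve the indices. We write $\B^{\mathrm{sw}}$ for $\B$ with the indices exchanged.
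\end{definition}

\begin{lemma}\label{Lem:Corner}
Let $\B$ and $\B'$ be Morita contexts.
\begin{enumerate}[label=(\alph*)]
\item The functor $\B_{jk}\to\Fun_{\B_{11}}(\B_{1j},\B_{1k})$, $y\mapsto-\otimes y$, is an equivalence.
\item Every equivalence between the corners extends to an equivalence $\B\to\B'$.
\item If $F,F':\B\to\B'$ are equivalences, every isomorphism between their restrictions to the corner extends uniquely to a monoidal isomorphism $F\Rightarrow F'$.
\end{enumerate}
\end{lemma}

In (c), an isomorphism is understood to be monoidal on the diagonal blocks and compatible with both actions on $\B_{12}$.

\begin{proof}
Choose $0\neq z\in\B_{1j}$. The map $\ev_z:z^*\otimes z\to\1_j$ is nonzero, so it splits. The functor in (a) is fully faithful when $j=1$. It respects tensor products, so it respects the adjunction $\Hom(z^*\otimes y',y'')\cong\Hom(y',z\otimes y'')$ for $y'\in\B_{1k}$. It is therefore bijective on morphisms out of $z^*\otimes y'$. Every $y\in\B_{jk}$ is a summand of $z^*\otimes(z\otimes y)$, so the functor is fully faithful. A module functor $T$ is a summand of $x\mapsto T(x\otimes z^*\otimes z)\cong x\otimes z^*\otimes T(z)$. This proves (a).

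By (a), $\B$ is the category of $\B_{11}$-module endofunctors of $\B_{11}\oplus\B_{12}$. Conjugation therefore extends an equivalence of the pairs $(\B_{11},\B_{12})$ to an equivalence $F:\B\to\B'$. Suppose a compatible equivalence $F_2:\B_{22}\to\B'_{22}$ is also given. Then $-\otimes F_2(y)\cong-\otimes F(y)$ as module functors, naturally and monoidally in $y$. By (a) we may take $F=F_2$ on $\B_{22}$, which proves (b).

Let $\nu$ be given on the corner. By (a), for each $y\in\B_{jk}$ there is exactly one $\nu_y:Fy\to F'y$ with $\nu_{x\otimes y}=\nu_x\otimes\nu_y$ for all $x\in\B_{1j}$. By uniqueness these maps are natural and monoidal, and they agree with the given ones. This proves (c).
\end{proof}

\begin{lemma}\label{Lem:Recognition}
Let $\Pt$ be a pointed fusion category, and let $\M$ be a finite semisimple $\Pt$-bimodule category with one simple object $m$. If the functor $\Pt\to\Fun_\Pt(\M,\M)$, $p\mapsto-\otimes p$, is fully faithful, then $(\Pt,\M,\Pt)$ is the corner of a Morita context.
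\end{lemma}

\begin{proof}
Let $\B$ be the category of left $\Pt$-module endofunctors of $\Pt\oplus\M$, with $T\otimes T'=T'\circ T$. It is abelian. It is rigid, because functors between finite semisimple categories have both adjoints, and adjoints of module functors are module functors. We have $\B_{11}\simeq\Pt$ and $\B_{12}\simeq\M$, and $\B_{21}$ is dual to $\B_{12}$. It remains to show that $\Pt\to\B_{22}$ is essentially surjective.

Let $G$ be the group of simple objects of $\Pt$, and put $d=\dim_K\End(m)/\dim_K\End(\1_1)$. The functor $m\otimes-:\B_{22}\to\M$ is exact and faithful, so the objects $h\in G$ remain simple in $\B_{22}$. By hypothesis they are pairwise non-isomorphic and keep their endomorphism fields. The space $\Hom(m^*\otimes m,h)\cong\Hom(m,m\otimes h)$ has dimension $d$ over $\End(h)$. Thus there is an epimorphism
\[m^*\otimes m\longrightarrow\bigoplus_{h\in G}h^{\oplus d}.\]
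Similarly $\Hom(g,m\otimes m^*)\cong\Hom(g\otimes m,m)$ shows that $m\otimes m^*\cong\bigoplus_g g^{\oplus d}$ in $\B_{11}$. Applying $m\otimes-$ to the epimorphism therefore gives objects of the same length $d|G|$, so it is an isomorphism. In particular $\1_2$ is a summand of $m^*\otimes m$. Hence every $y\in\B_{22}$ is a summand of $m^*\otimes(m\otimes y)$, which is a sum of copies of $m^*\otimes m$.
\end{proof}

\subsection{The Double Dual}\label{Sub:DoubleDual}
In this subsection $\B$ is a Morita context whose diagonal blocks are pointed, with groups $G_1$ and $G_2$, and whose other two blocks have one simple object each. Put $E_i=\End(\1_i)$. For a simple object $x\in\B_{ij}$, let $L_x$ be the center of $\End(x)$.

If $i=j$, then $L_x=\lambda_x(E_i)$. If $i\neq j$, then $G_i$ and $G_j$ act on $L_x$ through left and right multiplication. The fixed field of $G_i$ is the ring of $\B_{ii}$-module endomorphisms of the identity functor of $\B_{ij}$, and similarly for $G_j$. Lemma \ref{Lem:Corner}(a) and its mirror image, applied to $\B$ or $\B^{\mathrm{sw}}$, give
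\begin{equation}\label{Eq:Fixed}
L_x^{G_i}=\rho_x(E_j),\qquad L_x^{G_j}=\lambda_x(E_i).
\end{equation}
Let $n_{ij}$ be the order of the kernel of the action of $G_i$ on $L_x$.

In all cases $L_x/\lambda_x(E_i)$ is Galois. The reduced trace followed by the field trace is therefore a nonzero map $\Tr:\End(x)\to E_i$. We extend it to all objects of $\B_{ij}$ by summing diagonal entries. Then $\Tr(ff')=\Tr(f'f)$, and this pairing is perfect.

There is also the categorical trace of a map $a:x\to x^{**}$, namely
\[\tr(a)=\ev_{x^*}(a\otimes\id)\coev_x\in E_i.\]
The pairing $(a,f)\mapsto\tr(af)$ between $\Hom(y,x^{**})$ and $\Hom(x,y)$ is the composition pairing between $\Hom(y\otimes x^*,\1_i)$ and $\Hom(\1_i,y\otimes x^*)$. It is perfect by semisimplicity. Hence there is a unique $\psi_x:x\to x^{**}$ with
\[\tr(\psi_xf)=\Tr(f)\qquad\text{for all }f\in\End(x).\]
For $f:x\to y$ and $f':y\to x$ we have $\tr(f^{**}\psi_xf')=\Tr(f'f)=\tr(\psi_yff')$, so $\psi$ is natural. It is nonzero on simple objects, so it is an isomorphism.

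\begin{lemma}\label{Lem:Psi}
The isomorphism $\psi$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $F(\psi_x)=\psi_{Fx}$ for every monoidal equivalence $F$, including those that exchange the indices.
\item $\psi_{x\otimes y}=\psi_x\otimes\psi_y$ if $x$ or $y$ lies in a diagonal block.
\item If $x\in\B_{ij}$ with $i\neq j$, then $n_{ij}\cdot\psi_x^*\circ\psi_{x^*}=\id_{x^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because both traces are intrinsic. For the rest, nesting one loop inside the other gives
\begin{equation}\label{Eq:Nest}
\tr(\psi_xf\otimes\psi_yf')=\Tr\big(f\circ\rho_x(\Tr f')\big).
\end{equation}
For (b) we may assume that $x$ or $y$ is an invertible object $g$. Every endomorphism of $g\otimes y$ has the form $\id\otimes f'$, and \eqref{Eq:Nest} gives $g(\Tr f')$. This is $\Tr(\id\otimes f')$, because $g\otimes-$ is a $g$-semilinear equivalence. Every endomorphism of $x\otimes g$ has the form $f\otimes\id$, and \eqref{Eq:Nest} gives $\Tr f=\Tr(f\otimes\id)$.

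For (c) it is enough to treat the simple object $m$ of $\B_{12}$. Put $D=\End(m)$, $L=L_m$, and $n=n_{12}$. By (b), the maps $\psi_{x\otimes m^*}^{-1}(\psi_x\otimes\psi_{m^*})$ form a module endomorphism of $-\otimes m^*:\B_{12}\to\B_{11}$. By Lemma \ref{Lem:Corner}(a) there is $\varepsilon\in\End(m^*)$ with
\begin{equation}\label{Eq:Eps}
\psi_m\otimes\psi_{m^*}=\psi_{m\otimes m^*}\circ(\id\otimes\varepsilon).
\end{equation}

We compute $\Tr(f\otimes d^*)$ for $f,d\in D$. It is the sum over $g\in G_1$ of the $E_1$-linear traces of $f\otimes d^*$ on the spaces
\[\Hom(g,m\otimes m^*)\cong\Hom(g\otimes m,m)\cong D.\]
If $\phi_g$ represents $g\otimes-$, the operator on $D$ is $a\mapsto fa\,\phi_g(d)$. Its $L$-linear trace is $\Trd(f)\cdot g(\Trd d)$. By \eqref{Eq:Fixed},
\[\sum_{g\in G_1}g(\Trd d)=n\,\Tr_{L/\rho_m(E_2)}(\Trd d)=n\,\rho_m(\Tr d^*).\]
The last step uses that $d\mapsto d^*$ is an anti-isomorphism carrying $\rho_m$ to $\lambda_{m^*}$. Thus
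\[\Tr(f\otimes f')=n\,\Tr\big(f\circ\rho_m(\Tr f')\big)\qquad(f\in D,\ f'\in\End(m^*)).\]
Combining this with \eqref{Eq:Nest} and \eqref{Eq:Eps} gives $\Tr\big(f\,\rho_m(\Tr f')\big)=\Tr\big(f\,\rho_m(\Tr n\varepsilon f')\big)$ for all $f$ and $f'$. The pairings are perfect, so $n\varepsilon=1$.

Finally, compose \eqref{Eq:Eps} with $\coev_m$. The left side becomes $(\id\otimes\psi_{m^*}\psi_m^*)\coev_{m^{**}}$. By naturality of $\psi$, the right side becomes $n^{-1}\coev_{m^{**}}$. So $\psi_{m^*}\psi_m^*=n^{-1}$, which is equivalent to (c).
\end{proof}

\begin{remark}
By (b), $\psi$ is a pivotal structure on each diagonal block. Part (c) is a non-split form of the squared dimension of a simple object \cite{Mug}.
\end{remark}

\section{Tambara-Yamagami Categories and Self-Dual Bimodules}\label{Sec:SelfDual}

A Tambara-Yamagami category is $\Z/2\Z$-graded, $\C=\Pt\oplus\M$, where $\Pt$ is pointed and $\M$ is generated by $m$. Equivalences preserve this grading, since $m$ is either the only non-invertible simple object or the only simple object other than $\1$.

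Let $\B(\C)$ be the Morita context with $\B_{11}=\B_{22}=\Pt$ and $\B_{12}=\B_{21}=\M$, and with the matrix product. Exchanging the indices is an action of $\Z/2\Z$ on $\B(\C)$, and the equivariantization is $\C$. We now show that all of this structure is visible on $\Pt$ and $\M$.

\begin{definition}\label{Def:SelfDual}
A \emph{self-dual bimodule} consists of the following.
\begin{enumerate}[label=(\roman*)]
\item A pair $(\Pt,\M)$ satisfying the hypotheses of Lemma \ref{Lem:Recognition}. We write $A$ for the kernel of the left action of $G$ on the center of $\End(m)$.
\item A contravariant autoequivalence $S$ of $\M$, with natural isomorphisms $S(p\otimes x\otimes q)\cong q^*\otimes S(x)\otimes p^*$ satisfying the axioms of a bimodule functor.
\item A natural isomorphism $\theta:\id\Rightarrow S^2$ with $\theta_{p\otimes x\otimes q}=\psi_p\otimes\theta_x\otimes\psi_q$ and
\begin{equation}\label{Eq:Theta}
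|A|\cdot S(\theta_x)\circ\theta_{Sx}=\id_{Sx}.
\end{equation}
\end{enumerate}
An \emph{equivalence} is a monoidal equivalence $F:\Pt\to\Pt'$, a bimodule equivalence $F:\M\to\M'$ over it, and an isomorphism $\zeta:S'F\Rightarrow FS$ compatible with both actions, such that
\begin{equation}\label{Eq:Zeta}
\theta'_{Fx}=S'(\zeta_x)\circ\zeta_{Sx}^{-1}\circ F(\theta_x).
\end{equation}
\end{definition}

\begin{proposition}\label{Prop:SelfDual}
The assignment $\C\mapsto(\Pt,\M,(-)^*,\psi)$ is a bijection from equivalence classes of Tambara-Yamagami categories to equivalence classes of self-dual bimodules.
\end{proposition}

\begin{proof}
Lemmas \ref{Lem:Corner}(a) and \ref{Lem:Psi}, applied to $\B(\C)$, show that this is a self-dual bimodule and that equivalent categories give equivalent ones.

\emph{Surjectivity.} Given $(\Pt,\M,S,\theta)$, let $\B$ be the context from Lemma \ref{Lem:Recognition}. The functor $x\mapsto{}^*(Sx)$ is a bimodule equivalence $\B_{12}\to\B_{21}$. By Lemma \ref{Lem:Corner}(b) it extends to an equivalence $\Phi:\B\to\B^{\mathrm{sw}}$ that is the identity of $\Pt$ on both diagonal blocks. In particular $n_{21}=n_{12}=|A|$. For $x\in\M$ we have $Sx=(\Phi x)^*$ and $S^2x=(\Phi^2x)^{**}$.

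Define $\eta_x:x\to\Phi^2x$ by $\theta_x=\psi_{\Phi^2x}\circ\eta_x$. By Lemma \ref{Lem:Psi}(b), $\eta$ is a bimodule isomorphism. It therefore extends to a monoidal isomorphism $\id\Rightarrow\Phi^2$ that is the identity on the diagonal blocks. Put $y=\Phi^3x$. Then
\[\theta_{Sx}=\psi_{y^*}\circ(\eta_{\Phi x}^*)^{-1},\qquad S(\theta_x)=\Phi(\eta_x)^*\circ\psi_y^*,\]
where the second formula uses Lemma \ref{Lem:Psi}(a). By Lemma \ref{Lem:Psi}(c),
\[|A|\cdot S(\theta_x)\circ\theta_{Sx}=\big(\eta_{\Phi x}^{-1}\circ\Phi(\eta_x)\big)^*.\]
Thus \eqref{Eq:Theta} says that $\Phi\eta=\eta\Phi$ on $\B_{12}$. This equation is trivial on the diagonal blocks, so it holds everywhere by Lemma \ref{Lem:Corner}(c). Hence $(\Phi,\eta)$ is an action of $\Z/2\Z$ on $\B$.

Let $\C$ be the equivariantization, a rigid monoidal category. The action permutes the blocks freely, so $x\mapsto\hat x=x\oplus\Phi x$ is an equivalence $\Pt\oplus\M\to\C$ in every characteristic. It respects the tensor product of $\Pt$ and its two actions on $\M$, and products of two objects of $\M$ land in $\Pt$. So $\C$ is a Tambara-Yamagami category.

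For $x\in\M$, the $(1,2)$ component of $\hat x^*$ is $(\Phi x)^*=Sx$. Under the resulting identification $\hat x^{**}\cong\widehat{S^2x}$, the $(1,2)$ component of $\psi_{\hat x}$ is $\eta_x^{**}\psi_x=\theta_x$. Thus $\C$ gives back the self-dual bimodule we started with.

\emph{Injectivity.} Let $(F,\zeta)$ be an equivalence between the self-dual bimodules of $\C$ and $\C'$. Write $(\Phi,\eta)$ and $(\Phi',\eta')$ for the actions on $\B(\C)$ and $\B(\C')$. Using the same functor on both diagonal blocks, extend $F$ to an equivalence $\B(\C)\to\B(\C')$.

For $x\in\B_{12}$, define $\nu_x:F\Phi x\to\Phi'Fx$ by $\nu_x^*=\zeta_x$. Extend $\nu$ to a monoidal isomorphism that is the identity on the diagonal blocks. Then $\zeta_{Sx}^{-1}=\nu_{\Phi x}^{**}$ and $S'(\zeta_x)=\Phi'(\nu_x)^{**}$. By naturality of $\psi$ and Lemma \ref{Lem:Psi}(a), Equation \eqref{Eq:Zeta} becomes
\[\eta'_{Fx}=\Phi'(\nu_x)\circ\nu_{\Phi x}\circ F(\eta_x)\qquad(x\in\B_{12}).\]
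This is trivial on the diagonal blocks, so it holds for all $x$ by Lemma \ref{Lem:Corner}(c). It says that $(F,\nu)$ is an equivariant equivalence. Taking equivariantizations gives $\C\simeq\C'$.
\end{proof}

\section{Analysis of the General Case}\label{Sec:General}

We now write Definition \ref{Def:SelfDual} in the coordinates of Subsection \ref{Sub:Coordinates}.

\subsection{The Associators}\label{Sub:Assoc}
Let $\Pt=\Vec_E^\omega(G)$, and describe its left action by $E\subseteq L$, $\phi$, and $u$. By the Skolem--Noether theorem we may take $\phi_a=\id$ for $a\in A$. Represent $S$ by an anti-automorphism $\sigma$.

We use the constraint $S(g\otimes x)\cong S(x)\otimes g^*$ to represent $-\otimes g^*$ by $\phi'_g=\sigma\phi_g\sigma^{-1}$. The axioms for this constraint say exactly that the right action is the $\sigma$-conjugate of the left one. That is, $\rho_m=\sigma|_E$, and the right associator is $\bar u_{g,h}:\phi'_{gh}\Rightarrow\phi'_g\phi'_h$. Three pieces of structure remain:
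\[\chi_{g,h}:\phi'_h\phi_g\Rightarrow\phi_g\phi'_h,\qquad \kappa_h:\phi_h\sigma\Rightarrow\sigma\phi'_h,\qquad\tau:\id\Rightarrow\sigma^2.\]
Here $\chi$ is the middle associator and $\tau$ is $\theta$. The element $\kappa_h$ is the constraint for $S(x\otimes h^*)$, with $h^{**}$ identified with $h$ by the pivotal structure $\psi$.

The sources and targets of $u$, $\chi$, and $\tau$ give \eqref{T1}. Naturality of $\chi$ in $g$ and $h$ says that $\phi'(G)$ fixes $E$, and naturality of $\kappa$ in $h$ is automatic since $\sigma^2|_L=\id$. Equation \eqref{Eq:Theta} is \eqref{T4}. The two bimodule pentagons are \eqref{T2} and
\begin{equation}\label{Eq:Second}
\chi_{g,h}\,\phi'_h(\chi_{g,k})\,\bar u_{h,k}=\phi_g(\bar u_{h,k})\,\chi_{g,hk}.
\end{equation}
Compatibility of $\theta$ with the left and right actions reads
\begin{equation}\label{Eq:ThetaMod}
\kappa_h\,\phi_h(\tau)=\tau,\qquad\bar\kappa_h\,\phi'_h(\tau)=\tau.
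\end{equation}
Compatibility of $S$ with the right and middle associators reads
\begin{equation}\label{Eq:SMod}
\kappa_g\,\phi_g(\kappa_h)\,u_{g,h}=\bar{\bar u}_{g,h}\,\kappa_{gh},\qquad \phi'_g(\kappa_h)=\bar\chi_{g,h}\,\kappa_h\,\chi_{h,g}.
\end{equation}

Most of these equations are redundant. The first one in \eqref{Eq:ThetaMod} says that $\kappa_h=c_h$. From \eqref{T1} and \eqref{T4} we get
\begin{equation}\label{Eq:Bar}
\overline{\phi_g(d)}=\phi'_g(\bar d),\quad \overline{\phi'_g(d)}=c_g\,\phi_g(\bar d)\,c_g^{-1},\quad\bar{\bar d}=\tau d\tau^{-1},\quad\bar\tau=|A|\,\tau.
\end{equation}
Hence $\bar c_h=\tau\phi'_h(\tau)^{-1}$, which is the second equation in \eqref{Eq:ThetaMod}. In \eqref{Eq:SMod}, both sides of the first equation equal $\tau u_{g,h}\phi_{gh}(\tau)^{-1}$, and the second equation is \eqref{T3}. Applying the bar to \eqref{T2} gives
\[\phi'_h(\bar\chi_{k,g})\,\bar\chi_{h,g}\,c_g\,\phi_g(\bar u_{h,k})\,c_g^{-1}=\bar u_{h,k}\,\bar\chi_{hk,g}.\]
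Substituting $\bar\chi_{h,g}=\phi'_h(c_g)\chi_{g,h}^{-1}c_g^{-1}$ from \eqref{T3}, and using $\phi'_h\phi'_k=\Ad(\bar u_{h,k})\phi'_{hk}$, turns this into \eqref{Eq:Second}. So only \eqref{T1}--\eqref{T4} remain.

\begin{lemma}\label{Lem:Nondeg}
The functor $\Pt\to\Fun_\Pt(\M,\M)$ is fully faithful if and only if $E$ is the fixed field of $\phi'(G)$ in $L$ and $\chi|_{A\times A}$ is nondegenerate.
\end{lemma}

\begin{proof}
All simple objects of $\Pt$ are invertible, so it is enough to find the module transformations $\id\Rightarrow\phi'_h$. If $h\notin A$, then $\phi'_h$ moves $L$, and there is no nonzero natural transformation. If $h\in A$, then $\phi'_h=\id$, and the module transformations are the $l\in L$ with
\[\phi_g(l)=\chi_{g,h}\,l\qquad\text{for all }g\in G.\]
For $h=1$ they form the fixed field of $\phi(G)$. This equals $\rho_m(E)=\sigma(E)$ exactly when $E$ is the fixed field of $\phi'(G)$.

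For any $h\in A$, Equations \eqref{T1} and \eqref{T2} show that $g\mapsto\chi_{g,h}$ is a 1-cocycle $G\to L^\times$. By Hilbert's Theorem 90, a nonzero $l$ exists if and only if this cocycle is trivial on $A$. Finally, \eqref{T3} gives $\chi_{b,a}=\sigma(\chi_{a,b})$ on $A\times A$, so nondegeneracy on one side implies it on the other.
\end{proof}

\subsection{Rescaling}\label{Sub:Rescale}
Consider an equivalence $(F,\zeta)$ between two self-dual bimodules written in these coordinates, and mark the target with tildes. It induces isomorphisms $G\cong\tilde G$ and $D\cong\tilde D$, which we use as identifications. What remains is a 2-cochain $b$ with values in $E^\times$, the two module constraints $v_g:\phi_g\Rightarrow\tilde\phi_g$ and $v'_g:\phi'_g\Rightarrow\tilde\phi'_g$, and $y=\zeta^{-1}:\sigma\Rightarrow\tilde\sigma$. Compatibility of $\zeta$ with the constraint for $S(g\otimes x)$ says that $v'_g\phi'_g(y)=y\bar v_g$, which determines $v'$.

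\begin{definition}\label{Def:Rescale}
Let $y,v_g\in D^\times$ and $b_{g,h}\in E^\times$, with $v_a\in L$ for $a\in A$ and $v_1=b_{1,g}=b_{g,1}=1$. Put $v'_g=y\,\bar v_g\,\phi'_g(y)^{-1}$. The \emph{rescaling} of a datum by $(b,v,y)$ is
\begin{gather*}
\tilde\phi_g=\Ad(v_g)\phi_g,\qquad\tilde\sigma=\Ad(y)\sigma,\qquad\tilde\tau=y\,\bar y\,\tau,\\
\tilde u_{g,h}=b_{g,h}\,v_g\,\phi_g(v_h)\,u_{g,h}\,v_{gh}^{-1},\qquad
\tilde\chi_{g,h}=v_g\,\phi_g(v'_h)\,\chi_{g,h}\,\big(v'_h\,\phi'_h(v_g)\big)^{-1}.
\end{gather*}
An \emph{isomorphism} of data is a group isomorphism together with a $K$-algebra isomorphism, carrying $(\phi,u,\sigma,\tau,\chi)$ to the corresponding parts of the other datum.
\end{definition}

The formula for $\tilde u$ is the left module functor axiom, and it implies that $b$ relates $\omega$ to $\tilde\omega$. The formula for $\tilde\chi$ is the middle axiom, and the formula for $\tilde\tau$ is \eqref{Eq:Zeta}.

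An equivalence has two more axioms, and both follow from these. The right module functor axiom is
\[y\,\bar{\tilde u}_{g,h}\,y^{-1}=\bar b_{g,h}\,v'_g\,\phi'_g(v'_h)\,\bar u_{g,h}\,(v'_{gh})^{-1},\]
which is obtained by applying $\Ad(y)$ and the bar to the formula for $\tilde u$. Compatibility of $\zeta$ with $\kappa$ is $\tilde c_h\,v_h\,\phi_h(y)=y\,\overline{v'_h}\,c_h$. By \eqref{Eq:Bar}, both sides of this equal $y\bar y\tau\,v_h\,\phi_h(\bar y\tau)^{-1}$.

\subsection{Classification}

\begin{theorem}\label{Thm:Main}
Over any field $K$, a Tambara-Yamagami datum gives rise to a Tambara-Yamagami category with group of invertibles $G$, with $\End(\1)\cong E$, and with $\End(m)\cong D$. Every Tambara-Yamagami category over $K$ is equivalent to one of these. Two data give equivalent categories if and only if one is isomorphic to a rescaling of the other.
\end{theorem}

\begin{proof}
By Proposition \ref{Prop:SelfDual}, it is enough to classify self-dual bimodules. Subsection \ref{Sub:Assoc} and Lemma \ref{Lem:Nondeg} show that each of them is described by a datum.

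Conversely, take a datum. By \eqref{T1}, $\phi$ and $\phi'$ induce commuting actions of $G$ on $L$, so $\phi$ preserves $E$. Define $\omega\in Z^3(G,L^\times)$ by \eqref{Eq:Teich}. For fixed $k$, Equations \eqref{T1} and \eqref{T2} say that $(\phi,u)$ is obtained from the pair $(\phi'_k\phi\,\phi_k'^{-1},\phi'_k(u))$ by the change of basis $v_g=\chi_{g,k}$. The two pairs therefore have the same Teichm\"uller cocycle, that is, $\phi'_k(\omega)=\omega$. So $\omega$ takes values in $E^\times$, and we may form $\Pt=\Vec_E^\omega(G)$. Subsection \ref{Sub:Assoc} and Lemma \ref{Lem:Nondeg} now produce a self-dual bimodule.

The statement about equivalences is the content of Subsection \ref{Sub:Rescale}.
\end{proof}

\begin{corollary}\label{Cor:Structure}
In any Tambara-Yamagami category the following hold.
\begin{enumerate}[label=(\alph*)]
\item The extension $L/E$ is Galois with group $G/A$, and $m\otimes m\cong\bigoplus_{g\in G}g^{\oplus[D:E]}$.
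\item The group $A$ is abelian, and $L$ contains a root of unity $\zeta$ whose order is the exponent of $A$. If $\phi_g(\zeta)=\zeta^r$, then $gag^{-1}=a^r$ for all $a\in A$.
\item If $E=K$, then $L/K$ is abelian and $2[D]=0$ in $\Br(L)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from the definition of $E$ and from $\Hom(g,m\otimes m^*)\cong D$. The first sentence of (b) follows from nondegeneracy. For $b\in A$, the map $g\mapsto\chi_{g,b}$ is a 1-cocycle, so $\chi_{gag^{-1},b}=\phi_g(\chi_{a,b})=\chi_{a^r,b}$. This gives the second sentence.

If $E=K$, then $\phi(G)$ and $\phi'(G)$ both induce all of $\Gal(L/K)$. They commute, so this group is abelian. Moreover $\sigma|_L=\phi_g|_L$ for some $g$, and then $\phi_g^{-1}\sigma$ is an $L$-linear isomorphism $D\cong D^{\mathrm{op}}$.
\end{proof}

\begin{example}\label{Eg:AllGroups}
Let $G$ be any finite group. Embedding $G\wr\Z/2\Z$ in a symmetric group shows that it acts faithfully on some number field $L$. Let $\phi$ be the action of the first copy of $G$, let $\sigma$ be the element that exchanges the two copies, and put $u=\chi=\tau=1$. This is a datum over $\mathbb Q$ with $D=L$ and $A=1$. So every finite group is the group of invertibles of a Tambara-Yamagami category over $\mathbb Q$.

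Similarly, for any finite abelian extension $L/K$ we can take $G=\Gal(L/K)$, $\sigma=\id$, and $u=\chi=\tau=1$. Thus every such extension occurs in Corollary \ref{Cor:Structure}(c).
\end{example}

\section{Analysis of the Central Case}\label{Sec:Central}

Suppose that $E=L$, or equivalently that $G=A$. Then $\phi_g=\id$ for all $g$, so $u$ takes values in $E^\times$ and can be removed using $b$. The function $\chi$ is a nondegenerate $s$-hermitian bicharacter, where $s=\sigma|_L$, and rescaling does not change it.

It remains to classify the pairs $(\sigma,\tau)$. By the Skolem--Noether theorem, we may replace $\sigma$ by any anti-automorphism that extends $s$. Once $\sigma$ is fixed, $\tau$ is determined by $\sigma^2=\Ad(\tau)$ up to a factor in $L^\times$. The remaining rescalings multiply $\tau$ by $y/s(y)$ with $y\in L^\times$.

We use the following facts \cite[Theorem 3.1, Proposition 2.7, Corollary 2.8]{KMRT}. A central simple algebra has an involution of the first kind if and only if its class has order at most two. In characteristic not two, it then has an orthogonal involution $\sigma$, and every other one is $\Ad(y)\sigma$ with $\sigma(y)=y$.

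\begin{theorem}\label{Thm:Central}
Let $L/K$ be a finite extension, let $s$ be a $K$-automorphism of $L$ with $s^2=\id$, and let $D$ be a central division algebra over $L$. Let $\chi:A\times A\to L^\times$ be a nondegenerate $s$-hermitian bicharacter on a finite abelian group. Assume one of the following.
\begin{enumerate}[label=(\roman*)]
\item $s=\id$, $2[D]=0$, and an element $\tau\in L$ with $\tau^2=1/|A|$ is given.
\item $s\neq\id$, and $\cores_{L/L^s}[D]=[(L/L^s,|A|)]$ in $\Br(L^s)$.
\end{enumerate}
These data give rise to a Tambara-Yamagami category with $\End(\1)\cong L$ and $\End(m)\cong D$. Every Tambara-Yamagami category with $E=L$ arises in this way. Two of them are equivalent if and only if there are a $K$-isomorphism of the fields and an isomorphism of the groups that match $s$, $[D]$, $\chi$, and, in case (i), $\tau$.
\end{theorem}

\begin{proof}
Let $s=\id$. Then $\sigma$ exists if and only if $2[D]=0$. We take $\sigma$ to be an involution, and to be orthogonal if the characteristic is not two. Then $\tau\in L$, and \eqref{T4} reads $\tau^2=1/|A|$. Passing to another orthogonal involution multiplies $\tau$ by $y\sigma(y)^{-1}=1$, so $\tau$ is an invariant. In characteristic two there is only one choice of $\tau$.

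Let $s\neq\id$, and put $L_0=L^s$. Suppose that $\sigma$ extends $s$ and that $\sigma^2=\Ad(\tau)$. Since $\sigma$ commutes with $\sigma^2$, the element $t=\sigma(\tau)\tau$ is central. It is fixed by $\sigma$, so $t\in L_0^\times$. We claim that
\begin{equation}\label{Eq:Cor}
\cores_{L/L_0}[D]=[(L/L_0,t)].
\end{equation}
The argument is the classical one for unitary involutions \cite[\S3.B]{KMRT}. The corestriction is the subalgebra of $D\otimes_L{}^sD$ fixed by the switch of factors. The action $(a\otimes b)x=ax\sigma(b)$ identifies $D\otimes_L{}^sD$ with $\End_L(D)$. The $s$-semilinear map $j(x)=\tau^{-1}\sigma(x)$ satisfies
\[j\big(ax\sigma(b)\big)=b\,j(x)\,\sigma(a),\qquad j^2=t^{-1}.\]
So the corestriction is the centralizer of $L\oplus Lj\cong(L/L_0,t^{-1})$ in $\End_{L_0}(D)$, and \eqref{Eq:Cor} follows. Together with \eqref{T4}, this shows that (ii) is necessary.

Conversely, assume (ii). Restricting to $L$ shows that $D\otimes_L{}^sD$ is split, so an anti-automorphism $\sigma$ extending $s$ exists. By \eqref{Eq:Cor}, $|A|t$ is a norm from $L$. Multiplying $\tau$ by $l\in L^\times$ multiplies $t$ by the norm of $l$, so we can arrange \eqref{T4}. Two solutions differ by an element of norm one. By Hilbert's Theorem 90 this element is $y/s(y)$ for some $y$, so the solutions are rescalings of one another.

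In both cases the equivalence criterion now follows from Theorem \ref{Thm:Main}.
\end{proof}

\begin{example}
Let $K=\mathbb R$. Case (i) with $D=\mathbb H$ is the quaternionic family of \cite{PSS}, up to the normalization of $\tau$. Case (ii) is their complex Galois family. The condition in (ii) is automatic there, because $|A|$ is positive.
\end{example}

\begin{example}
Let $K=\mathbb Q$, $L=\mathbb Q(\sqrt5)$, $s\neq\id$, and $A=\Z/2\Z$. The algebra $(5,2)_{\mathbb Q}$ is ramified exactly at $2$ and $5$. So no category with these invariants has $\End(m)$ commutative. Corestriction adds local invariants, so a category does exist when $D$ is the quaternion algebra over $L$ ramified exactly at $(2)$ and $(\sqrt5)$.

If instead $A=1$, we can take $D$ with invariants $1/d$ and $-1/d$ at the two primes above $11$. Thus $\End(m)$ can have any index $d$.
\end{example}

\section{Analysis of the Cyclic Case}\label{Sec:Cyclic}

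\subsection{Reduction to Generators}
We first study Equations \eqref{T2} and \eqref{T3} when $u$, $\chi$, and $\tau$ take values in $L^\times$. In this subsection $\Gamma=G/A$ is arbitrary, $A$ is abelian, and $L^\times$ is written additively. An element $\xi\in\Z\Gamma$ acts on $L^\times$ through $\phi$, and we write $\xi'$ for its action through $\phi'$.

Let $P$ be the free $\Z\Gamma$-module on symbols $[g]$ for $1\neq g\in G$, and put $[1]=0$. Define $\partial:P\to\Z\Gamma$ by $\partial[g]=gA-1$, and let $Z$ be its kernel. Let $B\subseteq Z$ be the submodule generated by the elements $[g]+g[h]-[gh]$. By Shapiro's lemma,
\[Z/B=H_1(G,\Z\Gamma)\cong A.\]
The resulting map $\pi:Z\to A$ sends $[a]$ to $a$, and it is equivariant for the conjugation action on $A$. Hilbert's Theorem 90 says that an equivariant map $P\to L^\times$ kills $Z$ if and only if it has the form $p\mapsto(\partial p)l$. The same holds for the primed action.

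Extend $\chi$ to a biadditive map $X:P\times P\to L^\times$ with
\begin{equation}\label{Eq:X1}
X(\gamma p,\delta q)=\gamma\delta'X(p,q)\qquad(\gamma,\delta\in\Gamma).
\end{equation}
Then \eqref{T3} becomes
\begin{equation}\label{Eq:X2}
\sigma X(p,q)-X(q,p)=(\partial p)'(\partial q)\,\tau.
\end{equation}
Equation \eqref{T2} becomes $X([g]+g[h]-[gh],q)=-(\partial q)'u_{g,h}$. A solution $u$ exists if and only if $X(B,Z)=0$, and it is then unique up to the rescalings $b$. By \eqref{Eq:X2}, $X(B,Z)=0$ is equivalent to $X(Z,B)=0$. So the condition is
\begin{equation}\label{Eq:X3}
X(p,q)=\beta(\pi p,\pi q)\qquad(p,q\in Z),
\end{equation}
where $\beta=\chi|_{A\times A}$. A rescaling with central $v$ and $y$ is given by $y\in L^\times$ and an equivariant map $v:P\to L^\times$. It acts by
\begin{equation}\label{Eq:X4}
\begin{aligned}
\tilde X(p,q)&=X(p,q)-(\partial q)'v(p)-(\partial p)\,\sigma v(q)-(\partial p)(\partial q)'y,\\
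\tilde\tau&=\tau+y-\sigma y.
\end{aligned}
\end{equation}

Fix a $\sigma$-hermitian bicharacter $\beta$, possibly degenerate, with $\beta(gag^{-1},b)=\phi_g(\beta(a,b))$. We call a solution $(X,\tau)$ of \eqref{Eq:X1}--\eqref{Eq:X3} a \emph{$\beta$-pair}.

Let $W\subseteq G\setminus A$ be a set whose image generates $\Gamma$. Let $P_0\subseteq P$ be the submodule generated by the $[w]$ for $w\in W$, and put $Z_0=Z\cap P_0$. The same formulas define $\beta$-pairs on $P_0$ and their rescalings.

\begin{lemma}\label{Lem:Reduction}
Suppose that for every $a\in A$, the map $\beta(a,\pi(-)):Z_0\to L^\times$ extends to a map $P_0\to L^\times$ that is equivariant for the primed action. Then restriction is a bijection from rescaling classes of $\beta$-pairs on $P$ to those on $P_0$. Otherwise there are no $\beta$-pairs on $P$.
\end{lemma}

\begin{proof}
The condition is necessary, since $X([a],-)$ is such an extension. Both $\partial P_0$ and $\partial P$ equal the augmentation ideal. So for each $g\notin W\cup\{1\}$ we can choose $e_g\in([g]+P_0)\cap Z$. The $e_g$ are a basis of a free module $P_1$, with $P=P_0\oplus P_1$ and $Z=Z_0\oplus P_1$.

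To extend a pair from $P_0$ to $P$, we must choose equivariant maps $X(e_g,-):P_0\to L^\times$ that restrict to $\beta(\pi e_g,\pi(-))$ on $Z_0$. These exist by hypothesis. The values on $P_1\times P_1$ are then prescribed by \eqref{Eq:X3}, and the values on $P_0\times P_1$ by \eqref{Eq:X2}. Since $\partial P_1=0$, the result is a $\beta$-pair.

Two choices of $X(e_g,-)$ differ by a map that kills $Z_0$. By Hilbert's Theorem 90 this map is $q\mapsto-(\partial q)'l_g$ for some $l_g\in L^\times$. The two extensions are therefore related by the rescaling with $v|_{P_0}=0$, $v(e_g)=l_g$, and $y=0$. Finally, every rescaling on $P_0$ extends to $P$.
\end{proof}

Before specializing, we record what this gives for an arbitrary division algebra.

\begin{proposition}\label{Prop:Torsor}
Fix $D$, $G$, $\phi$, $\sigma$, and $\beta$. Consider the data with these components and with $\chi|_{A\times A}=\beta$, up to rescalings with central $v$ and $y$. If there are any, they form a torsor over the abelian group $\mathcal H$ of rescaling classes of data with algebra $L$, group $\Gamma$, and the same automorphisms of $L$.
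\end{proposition}

\begin{proof}
Equation \eqref{T1} determines $u$, $\chi$, and $\tau$ up to central factors. So the ratio of two such data is an $L^\times$-valued solution of \eqref{T2} and \eqref{T3}, with $\tau+\sigma\tau=0$ and with trivial bicharacter on $A$. Conversely, multiplying a datum by such a solution gives another datum.

Now apply Lemma \ref{Lem:Reduction} to the trivial bicharacter, taking for $W$ a set of representatives of the nontrivial cosets of $A$. The module $P_0$ is then the module $P$ of the group $\Gamma$, so the group of classes of ratios is $\mathcal H$.
\end{proof}

\subsection{Classification}
We return to multiplicative notation, and write $l^{F-1}=F(l)/l$.

\begin{theorem}\label{Thm:Cyclic}
Let $L/K$ be a finite abelian extension, and let $E$ be an intermediate field with $\Gal(L/E)=\langle F\rangle$ of order $n\geq2$ and norm $N$. Let $\sigma\in\Gal(L/K)$ satisfy $\sigma^2=\id$, and let $\chi:A\times A\to L^\times$ be a nondegenerate $\sigma$-hermitian bicharacter on a finite abelian group. Let $z\in A$ and $x,\tau\in L^\times$ satisfy
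\[\chi(A,z)\subseteq N(L^\times),\quad N(x)^n=\chi(z,z),\quad \sigma(x)/x=\tau^{(F-1)^2},\quad |A|\,\sigma(\tau)\tau=1.\]
Choose an integer $r$ such that $F$ raises the values of $\chi$ to the power $r$.

The tuple $(\sigma,A,\chi,z,x,\tau)$ gives rise to a Tambara-Yamagami category with $\End(\1)\cong E$, $\End(m)\cong L$, and
\[G=\langle A,w\mid waw^{-1}=a^r\ (a\in A),\ w^n=z\rangle.\]
Every Tambara-Yamagami category with these endomorphism algebras arises in this way. Two tuples give equivalent categories if and only if $\tilde\sigma=\sigma$ and there exist
\begin{enumerate}[label=(\roman*)]
\item an isomorphism $f:A\to\tilde A$ and an element $h\in\Gal(L/K)$,
\item elements $a\in A$ and $\alpha,y\in L^\times$ with $N(\alpha)=\chi(a,z)$,
\end{enumerate}
such that $\tilde\chi\circ(f\times f)=h\circ\chi$ and
\begin{gather*}
\tilde z=f\big(z\,a^{1+r+\dots+r^{n-1}}\big),\qquad\tilde\tau=h\big(\tau\,y/\sigma(y)\big),\\
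\tilde x=h\big(x\,\chi(a,a)\,\alpha\,\sigma(\alpha)\,y^{-(F-1)^2}\big).
\end{gather*}
\end{theorem}

\begin{proof}
Take a datum with $D=L$. Since $\Gal(L/K)$ is abelian, $\phi'=\phi$, and $E$ is the only subfield of $L$ in its $K$-isomorphism class. Choose $w\in G$ acting as $F$, and put $z=w^n$. By Corollary \ref{Cor:Structure}, $G$ has the stated presentation.

Conversely, given a tuple, the inclusion $\chi(A,z)\subseteq E$ and nondegeneracy give $z^r=z$. Also $r^n\equiv1$ modulo the exponent of $A$. So the presentation defines an extension of $\langle F\rangle$ by $A$, and $\chi$ has the equivariance required in Lemma \ref{Lem:Reduction}.

Apply that lemma with $W=\{w\}$. The module $P_0$ is free on $[w]$, and $Z_0$ is the infinite cyclic group generated by $(1+F+\dots+F^{n-1})[w]$. This generator is sent to $z$ by $\pi$. The hypothesis of the lemma therefore says that every $\chi(a,z)$ is a norm.

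A pair on $P_0$ is determined by $\tau$ and $x=X([w],[w])$. Equations \eqref{Eq:X3} and \eqref{Eq:X2} become $N(x)^n=\chi(z,z)$ and $\sigma(x)/x=\tau^{(F-1)^2}$. Together with \eqref{T4} and Theorem \ref{Thm:Main}, this proves the first two assertions.

By \eqref{Eq:X4}, a rescaling multiplies $\tau$ by $y/\sigma(y)$ and $x$ by $\alpha\,\sigma(\alpha)\,y^{-(F-1)^2}$. Here $\alpha=v([w])^{1-F}$ is an arbitrary element of norm one.

An isomorphism of data consists of $h\in\Gal(L/K)$ and a group isomorphism that is compatible with the actions on $L$. Since $h$ commutes with $F$ and $\sigma$, we have $\tilde\sigma=\sigma$. The group isomorphism restricts to some $f:A\to\tilde A$ and sends $aw$ to $\tilde w$ for some $a\in A$. It remains to see what happens when $w$ is replaced by $aw$.

We have $(aw)^n=z\,a^{1+r+\dots+r^{n-1}}$. The element $p=[aw]-[w]$ lies in $Z$, and $\pi(p)=a$. Put $\alpha=X(p,[w])$. Then \eqref{Eq:X3} gives $N(\alpha)=\chi(a,z)$, and \eqref{Eq:X2} gives
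\[X([aw],[aw])=x\,\chi(a,a)\,\alpha\,\sigma(\alpha).\]
A rescaling multiplies this $\alpha$ by an arbitrary element of norm one. So the stated relations are exactly those produced by isomorphisms and rescalings.
\end{proof}

\begin{corollary}
Over a finite field, every Tambara-Yamagami category appears in Theorem \ref{Thm:Central} or in Theorem \ref{Thm:Cyclic}.
\end{corollary}

\begin{proof}
By Wedderburn's theorem $D=L$, and $L/K$ is cyclic.
\end{proof}

\begin{example}
Let $K=E=\mathbb R$ and $L=\mathbb C$. A positive root of unity is $1$, so $z=1$. Thus $G$ is generalized dihedral, as was shown in \cite{PSS}, and $|x|=1$.

If $\sigma=\id$, we can use $\alpha$ to make $x=1$. The remaining invariants are the sign of $\tau$ and the pair $(A,\chi)$, up to isomorphism and complex conjugation.

If $\sigma$ is complex conjugation, we can make $\tau$ positive. Then $x=\pm1$, and $x$ can only be changed by a factor $\chi(a,a)$. So there are two categories with a given $(A,\chi)$ if $\chi(a,a)=1$ for all $a$, and one otherwise.
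\end{example}

\begin{example}
Let $K=E=\mathbb F_q$, $L=\mathbb F_{q^n}$, and $\sigma=\id$. The norm is surjective, and $\tau^{F-1}=\pm1$. So a triple $(A,\chi,z)$ with $\chi$ symmetric and nondegenerate is realized if and only if $|A|$ is a square in $L$, $z^q=z$, and $\chi(z,z)$ is an $n$th power in $K$.

For instance, take $q=3$, $n=2$, $A=\langle a\rangle\cong\Z/4\Z$, $\chi(a,a)=\sqrt{-1}$, and $z=a^2$. We obtain a category over $\mathbb F_3$ with split unit whose invertible objects form the quaternion group $Q_8$. Unlike in the real case, the extension $A\to G\to G/A$ does not split.
\end{example}

\end{document}
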